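\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\possible}{\Diamond}
\newcommand{\necessary}{\Box}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ZFC}{\textup{ZFC}}
\newcommand{\E}{\mathcal E}
\newcommand{\of}{\subseteq}

\title{A dividing line for modal model theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In modal model theory, a statement is possible in a model of a first-order theory $T$ when it holds in some larger model of $T$. Hamkins and Wo\l oszyn discovered that over the class of all graphs, the resulting language can describe enormous cardinals. We show that the source of this power is the monadic independence property. If a countable theory is monadically NIP, then every modal formula that defines a set of size at least $\beth_\omega$ defines arbitrarily large sets, and modal truth is definable in \ZFC. The bound $\beth_\omega$ is optimal. Every other theory interprets the whole of modal graph theory, once we add unary predicates and name one definable relation. For elementary classes of graphs closed under subgraphs, no change of language is needed, and the dividing line is nowhere denseness.
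\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The models of a first-order theory $T$ form a system of possible worlds $\Mod(T)$, in which each model accesses its extensions. Following Hamkins and Wo\l oszyn \cite{HW24}, we interpret the modal operators in this system as follows.
\begin{enumerate}
\item $M\models\possible\varphi(a)$ if $\varphi(a)$ holds in some model of $T$ having $M$ as a substructure.
\item $M\models\necessary\varphi(a)$ if $M\models\neg\possible\neg\varphi(a)$.
\end{enumerate}
A \emph{modal formula} will always mean a formula of the full language $\mathcal L^\possible$, where modal operators and quantifiers may be nested at will.

The strength of this language varies greatly with the theory. For linear orders it is no stronger than first-order logic \cite{Wol26a}. For graphs it can say that a vertex has exactly $\kappa$ neighbors, where $\kappa$ is the first $\beth$-hyper-fixed point. Hamkins and Wo\l oszyn were led to ask whether modal graph theory interprets set-theoretic truth, and whether \ZFC\ can even define its satisfaction relation. What is it about a theory that gives its modal language such power?

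The answer is one of the dividing lines of classification theory. A structure is \emph{monadically NIP} if no expansion of it by unary predicates has the independence property, and a theory, possibly incomplete, is monadically NIP if all its models are. Colored linear orders, trees, planar graphs and graphs of bounded degree are examples. For universal relational theories the condition is equivalent to NIP itself \cite{BL26}.

Modal truth is sensitive to the choice of vocabulary, whereas monadic NIP is unaffected by certain changes to it. Let an \emph{enrichment} of $T$ be a theory obtained by adding finitely many unary predicates, with no new axioms, and then finitely many relation symbols with first-order definitions. In particular, $T$ is an enrichment of itself. Say that a theory has the \emph{modal upward L\"owenheim-Skolem property at $\kappa$} if every modal formula $\varphi(x,y)$ that defines a set $\varphi(M,b)$ of size at least $\kappa$ in some model defines arbitrarily large sets in models of the theory.

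\begin{maintheorem}
For any countable first-order theory $T$, the following are equivalent.
\begin{enumerate}
\item $T$ is monadically NIP.
\item Every enrichment of $T$ has the modal upward L\"owenheim-Skolem property at $\beth_\omega$.
\item No enrichment of $T$ interprets modal graph theory.
\end{enumerate}
When these conditions hold, the modal satisfaction relation of $\Mod(T)$ is definable in \ZFC. When they fail, some enrichment lacks the upward property even at the first $\beth$-hyper-fixed point.
\end{maintheorem}

The cardinal $\beth_\omega$ cannot be lowered (theorem \ref{T.sharp}), and for classes of graphs closed under subgraphs the dichotomy holds in the pure language of graphs (corollary \ref{C.graphs}). The set-theoretic questions of \cite{HW24} are thereby answered for every monadically NIP theory. We do not settle them for the class of all graphs.

Most of the work lies in drawing consequences from (1). A monadically NIP structure divides into parts that interact in few ways, and one hopes to compute modal truth part by part. The difficulty is that an extension can tie together parts that were unrelated, for instance by matching the leaves of two stars. We shall show that such ties can always be undone. The extension can be enlarged again, preserving a given modal assertion, until it contains an untangled copy of the original structure.

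The extension modality is also studied in \cite{SS20,PS26}, and for groups in \cite{Wol26b}. The model for our classification is the work of Baldwin and Shelah \cite{BS85} and Shelah \cite{She86} on monadic second-order logic and its Hanf numbers, where the quantifiers range over subsets of a fixed structure. We use their dividing line, as developed by Braunfeld and Laskowski \cite{BL21}, together with the composition method of \cite{FV59,She75}. Theorem \ref{T.tree} is a form of Blumensath's theorem on partition width \cite{Blu11}.

Truth for any one modal formula is definable in set theory. Until section \ref{S.truth}, assertions about all modal formulas may be read as schemes.

\section{The expressive power of planar structures}

Let us first see how much can be said on the monadically NIP side of the line.

\begin{theorem}\label{T.sharp}
There is a monadically NIP universal theory $T$ in a finite language such that for every finite $n$, some modal formula defines a set of size $\beth_n$ in a model of $T$ and never defines a larger set.
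\end{theorem}

\begin{proof}
Take a unary function $s$, a unary predicate $E$ and binary relations $C,R_0,R_1$. Join two distinct points if they are related by $s$ or by one of the binary relations, and let $T$ assert that every finite subgraph of this graph is planar. Such structures remain stable when unary predicates are added \cite{PZ78,AA14}, so $T$ is monadically NIP.

Let $d(x)$ be the least $m$ with $E(s^m x)$, if there is one, and write $u\bowtie v$ for $\exists w\,(R_0(w,u)\wedge R_1(w,v))$. In a model where $R_0$ is empty, $d(x)$ is undefined exactly when
$$\possible\bigl(x\bowtie x\wedge\forall u\,(u\bowtie u\to\neg Eu\wedge su\bowtie su)\bigr),$$
since we can attach a new leaf $w$ to each point in the orbit of $x$. Let $x\mathrel{\#_0}y$ assert that possibly $x\bowtie y$ and
$$\forall u,v\,\bigl[u\bowtie v\to\bigl((Eu\leftrightarrow\neg Ev)\vee(\neg Eu\wedge\neg Ev\wedge su\bowtie sv)\bigr)\bigr].$$
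If $d(x)$ and $d(y)$ are defined, this implies that they differ. The converse holds when $R_0$ is empty and the graph is a tree in which $x$ and $y$ begin disjoint pendant $s$-paths, for we can then join the two paths by the rungs of a planar ladder.

Read $C$ as the child relation. An \emph{object of level $0$} is a point where $d$ is defined, and $d$ gives its \emph{value}. An \emph{object of level $n+1$} is a point whose children are all objects of level $n$, and its value is the set of their values. Let $x\mathrel{\#_{n+1}}y$ assert that one of the two points has a child that is $\#_n$-related to every child of the other. By induction, $\#_n$-related objects of level $n$ have different values in the iterated power set $\mathcal P^n(\omega)$.

Now let $\varphi_n(x,y)$ say that $R_0$ is empty, that $y$ is an object of level $n+1$ whose distinct children are $\#_n$-related, and that $x$ is a child of $y$. This defines a set of size at most $\beth_n$. The bound is attained in the tree that represents $\mathcal P^n(\omega)$, with one child for each member of a set and a separate pendant path for each occurrence of a number.
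\end{proof}

\section{Theories that interpret modal graph theory}

We say that $T$ \emph{interprets modal graph theory} if there are a first-order sentence $\gamma$, whose models in $\Mod(T)$ we call \emph{codes}, and first-order formulas defining a graph $G(M)$ on a subset of each code $M$, such that:
\begin{enumerate}
\item Every graph is isomorphic to some $G(M)$.
\item If $M\of N$ are codes, then $G(M)$ is an induced subgraph of $G(N)$.
\item Every graph extending $G(M)$ is isomorphic over $G(M)$ to $G(N)$ for some code $N\supseteq M$.
\end{enumerate}
In this case, translate the language of graphs in the usual way, with the additional clause $(\possible\varphi)^*=\possible(\gamma\wedge\varphi^*)$. Induction shows that $G(M)\models\varphi(a)$ if and only if $M\models\varphi^*(a)$.

By \cite[section 7]{HW24}, if $\kappa$ is $\beth_\omega$ or the first $\beth$-hyper-fixed point, then some satisfiable formula of modal graph theory holds only of vertices with exactly $\kappa$ neighbors. A theory that interprets modal graph theory therefore lacks the upward property at these cardinals.

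\begin{theorem}\label{T.coding}
If $T$ is not monadically NIP, then some enrichment of $T$ interprets modal graph theory.
\end{theorem}

\begin{proof}
By \cite{BS85} and \cite[theorem 1.1]{BL21}, some model of $T$, expanded by finitely many unary predicates, has a definable bijection $\pi:A\times B\to C$, where $A,B,C$ are infinite sets of elements named by predicates. Add these predicates, a relation symbol for the formula defining $\pi$, and three more unary predicates $O,D,E$. Let $\gamma$ assert the following.
\begin{enumerate}
\item $\pi$ is a bijection of $A\times B$ with $C$.
\item The sets $\{y\in B\mid O(\pi(x,y))\}$, for $x\in A$, form a nonempty family with no maximal member.
\item $D(\pi(x,y))$ defines a partial injection $x\mapsto x'$ from $A$ to $B$.
\item $E(\pi(x,z'))$ defines a graph on the domain of this injection.
\end{enumerate}
The second clause forces $A$ and $B$ to be infinite, and it can be arranged whenever they are. So there is a code with empty graph. Because $\pi$ is atomic, vertices, edges and non-edges persist from a code to any larger code.

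To extend the graph of a code, omit $D$ and $E$ and take an elementary extension with sufficiently many new points in $A$ and $B$. A pair involving a new point is sent by $\pi$ to a new point, where we may define $D$ and $E$ freely. In this way we realize any extension of the graph.
\end{proof}

The \emph{$\ell$-subdivision} of a graph replaces each edge with a path of length $\ell$. A class of graphs closed under subgraphs, not necessarily induced, is \emph{nowhere dense} if for each $\ell\geq1$ it omits the $\ell$-subdivision of some finite complete graph.

\begin{theorem}\label{T.dense}
Let $T$ be a first-order theory of graphs whose models are closed under subgraphs. If $\Mod(T)$ is not nowhere dense, then $T$ itself interprets modal graph theory.
\end{theorem}

\begin{proof}
By compactness there is $\ell$ such that the $\ell$-subdivision of every graph is a model of $T$. To code a graph $G$, give each vertex three pendant leaves, and join each two vertices by a separate path, of length $2\ell$ if they are adjacent in $G$ and $3\ell$ otherwise. The result is a subgraph of an $\ell$-subdivision. A single first-order sentence says that a graph has this form, and the vertices of $G$ are recovered as those of degree at least three.

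Such vertices keep degree at least three in a larger code. In any code there is exactly one path of length less than $4\ell$ between two of them, so edges and non-edges persist as well. Finally, the code of an extension of $G$ extends the code of $G$.
\end{proof}

\section{Decomposing a monadically NIP structure}

From now on languages are relational. Replacing functions with their graphs affects neither the extension relation between models nor monadic NIP. Languages are also countable, except for those of the pieces introduced in section \ref{S.operations}. Tuples are finite, and \emph{type} means quantifier-free type unless we say \emph{complete type}. We write $a\equiv_Z b$ when $a$ and $b$ have the same type over $Z$.

The \emph{rank} of a set $U\of N$ is the number of types over $N\setminus U$ realized by tuples from $U$. A \emph{base} for $U$ is a set $Z\of N\setminus U$ such that tuples from $U$ with the same type over $Z$ have the same type over $N\setminus U$.

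\begin{lemma}\label{L.base}
Let $\lambda$ be infinite.
\begin{enumerate}
\item If $U$ has rank at most $\lambda$, then both $U$ and $N\setminus U$ have bases of size at most $\lambda$. If $U$ has a base of size at most $\lambda$, then its rank is at most $2^\lambda$.
\item If $V$ is disjoint from a base for $U$, then the rank of $U\cap V$ is at most that of $V$.
\item If $Z_i$ is a base for $U_i$ for each $i$, then $\bigcup_iZ_i$ is a base for $\bigcap_iU_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we get a base for $U$ by collecting parameters that distinguish each pair of types, and a base for $N\setminus U$ by collecting one realization of each type. There are at most $2^\lambda$ types over a set of size $\lambda$.

Now let $Z$ be a base for $U$, and suppose that $a,a'$ from $U\cap V$ have the same type over $Z\cup(N\setminus V)$. For $b$ from $U\setminus V$ we have $ab\equiv_Za'b$, and hence $ab\equiv_{N\setminus U}a'b$. So $a$ and $a'$ have the same type over $N\setminus(U\cap V)$. This proves (2). If $Z'$ is a base for $V$, then our supposition follows from $a\equiv_{Z\cup Z'}a'$, by appending parameters from $Z\cap V$ to the tuples. This proves (3) for two sets, and the general case follows because tuples are finite.
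\end{proof}

Monadic NIP enters the argument only through the following dichotomy.

\begin{fact}[{\cite{She86}; \cite[theorem 1.1]{BL21}}]\label{F.fs}
Suppose that $N$ is monadically NIP, $M\prec N$, and the complete type of $a$ over $Mb$ is finitely satisfiable in $M$. For every element $c$, the same is true either of $a$ over $Mbc$ or of $ac$ over $Mb$.
\end{fact}

By finite character this holds also with sets in place of $a$ and $b$. Below, $\chi$ is always a sufficiently large regular cardinal. Given $\E\prec H_\chi$ with $N\in\E$, say that two points of $N$ are in the same \emph{cell} if they belong to the same sets $V\in\E$ of rank at most $\beth_2$. There are at most $2^{|\E|}$ cells, and each point of $N\cap\E$ forms a cell by itself.

\begin{lemma}\label{L.cells}
Suppose that $N$ is monadically NIP and $\E$ is closed under $\beth_4$-sequences. Then every cell has rank at most $\beth_2$, and every $U\in\E$ with a base of size at most $\beth_4$ is a union of cells.
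\end{lemma}

\begin{proof}
We claim that for every such $U$ and every $x\in U$, there is a set in $\E$ of rank at most $\beth_2$ that contains $x$ and is included in $U$. We may assume $x\notin\E$. Take a base $Z\in\E$ for $U$ of size at most $\beth_4$. Using the closure of $\E$, build countable $M_0\prec M_1\prec\cdots\prec N$ in $\E$ such that $M_{n+1}$ realizes the complete type of $x$ over $M_n\cup Z$. Their union $M$ is in $\E$, and the complete type of $x$ over $M\cup Z$ is finitely satisfiable in $M$.

Call $V\of N\setminus(M\cup Z)$ \emph{invariant} if tuples outside $V$ with the same type over $M$ have the same type over $M\cup V$. Distributing the points of $N$ one at a time by fact \ref{F.fs}, we find a set containing $x$ and disjoint from $M\cup Z$ whose complete type over its complement is finitely satisfiable in $M$. Such a set is invariant.

The union of two invariant sets $V,V'$ is invariant. Indeed, if $b\equiv_Mb'$ lie outside both and $a$ is from $V'\setminus V$, then $ab\equiv_Mab'$, and so $ab\equiv_{M\cup V}ab'$. Directed unions also preserve invariance. Hence there is a largest invariant set $V$, which contains $x$ and belongs to $\E$. There are at most $2^{\aleph_0}$ types over $M$, so $V$ has rank at most $\beth_2$. By lemma \ref{L.base}(2), the set $U\cap V$ is as claimed. In particular, $U$ is a union of cells.

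Let $\mathcal N$ be the family of sets in $\E$ of rank at most $\beth_2$ that contain $x$. Applying the claim to complements shows that the cell of $x$ is $\bigcap\mathcal N$. By the claim and lemma \ref{L.base}(3), any $\beth_4$ members of $\mathcal N$ include a common member of $\mathcal N$. If the cell realized $\beth_2^+$ types over its complement, then one member of $\mathcal N$ would omit all the parameters needed to distinguish them, contrary to its rank.
\end{proof}

We can now derive the version of Blumensath's theorem \cite{Blu11} that we need. Let $\kappa=\beth_6$ for the rest of the article.

\begin{theorem}\label{T.tree}
Every nonempty monadically NIP structure $N$ has a family of nonempty subsets of rank at most $\kappa$, called \emph{nodes}, such that:
\begin{enumerate}
\item $N$ is a node, and any two nodes are comparable or disjoint.
\item There is no infinite strictly increasing sequence of nodes.
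\item The intersection of a chain of nodes is empty or a node.
\item Every node with more than one element is the union of at most $\kappa$ smaller nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
Starting with $\{N\}$, we build successively finer partitions into sets of rank at most $\beth_4$. At a successor stage, divide each part $U$ into cells, using some $\E\ni U$ of size $\beth_5$ as in lemma \ref{L.cells}. There are at most $\kappa$ cells, and one of them is a singleton. At a limit stage, take the common refinement. Each new part is then the intersection of a decreasing sequence of sets of rank at most $\beth_2$. If the cofinality is at most $\beth_3$, the part has rank at most $\beth_4$ by lemma \ref{L.base}. Otherwise it has rank at most $\beth_2$, as at the end of the previous proof. Eventually all parts are singletons. The nodes are the parts occurring at any stage.
\end{proof}

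\section{Substitution and prolongation}\label{S.operations}

We next introduce two ways of altering a structure. For infinite $\lambda$, a \emph{$\lambda$-piece} is a structure in a fixed relational language with $\lambda$ symbols of each arity. Its \emph{age} is the set of types it realizes. A piece $P$ \emph{sits in} $N$ if its domain is a subset of $N$, and tuples with the same type in $P$ have the same type in $N$ over $N\setminus P$. Any set of rank at most $\lambda$ becomes a $\lambda$-piece sitting in $N$ if we give it one relation for each type over its complement.

Suppose that disjoint pieces $P_i$ sit in $N$ and that the age of $P_i'$ is included in that of $P_i$. To \emph{substitute} the $P_i'$ for the $P_i$, remove the latter and insert disjoint copies of the former. The type of a tuple in the new structure is found by replacing its part in each $P_i'$ with a tuple of the same type from $P_i$, a \emph{representative}, and evaluating in $N$. Changing the representatives one at a time shows that their choice does not matter. Each $P_i'$ sits in the result.

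\begin{definition}
A \emph{$\lambda$-row} in $N$ is a $\lambda$-piece $W$ sitting in $N$, partitioned into nonempty \emph{blocks} indexed by a limit ordinal, with the following properties. Here $a<b$ means that all entries of $a$ lie in earlier blocks than all entries of $b$, and types in the piece $W$ are called \emph{$W$-types}.
\begin{enumerate}
\item For $a<b$, the $W$-type of $ab$ depends only on the $W$-types of $a$ and $b$.
\item A $W$-type realized within one block is realized within cofinally many blocks.
\end{enumerate}
The \emph{cofinality} of the row is that of its index ordinal. A \emph{tail} is the union of the blocks from some index on. A family of rows is a \emph{system} if any two of them have disjoint tails.
\end{definition}

By (1), every interval of blocks sits in $N$. By (1) and (2), every tail is a row with the same age as $W$.

Suppose that $J$ is a linear order and that the pieces $X_j$, for $j\in J$, have ages included in that of $W$. Their \emph{sum} is the following piece on their disjoint union. If $x_l$ is from $X_{j_l}$ and $j_1<\dots<j_n$, then $x_1\cdots x_n$ has the $W$-type of $a_1\cdots a_n$, for any $a_1<\dots<a_n$ with $a_l$ of the same type as $x_l$. Sums are associative, their ages are included in that of $W$, and $W$ is the sum of its blocks. A \emph{word} is a sum of copies of blocks.

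Given a system of rows and such a sum $S_W$ for each row $W$, we form the \emph{prolongation} of $N$ by adding all the $S_W$ as new points. To find the type of a tuple, choose pairwise disjoint tails of the finitely many rows involved, omitting the old entries of the tuple. Replace its part in $S_W$ with a representative of the same type from the tail of $W$, and evaluate in $N$. Two such choices can be compared with a third lying in both sets of tails, so this is well defined. The prolongation extends $N$.

The following facts are immediate from the description by representatives. Passing to tails does not change a prolongation. Every interval of summands sits in the prolongation. Prolonging one row $W$ is the same as substituting $Y+S_W$ for any tail $Y$. Finally, we may prolong finitely many rows first, whereupon suitable tails of the other rows form a system in the new structure, and prolonging these gives the original result.

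Call a cardinal \emph{small} if it is less than $\beth_\omega$. Our induction on modal formulas will maintain the following property.

\begin{definition}
An isomorphism-closed class $K$ of structures is \emph{tame} if for every small infinite $\lambda$ there is a small $\mu$ such that for every $\nu\geq\beth_\omega$, the following hold among structures and pieces of size at most $\nu$.
\begin{enumerate}
\item[(S)] The isomorphism types of $\lambda$-pieces can be colored with fewer than $\mu$ colors, so that pieces of the same color have the same age, and membership in $K$ is unaffected by any substitution that replaces each piece with one of the same color.
\item[(P)] For every $N\in K$ and every system of $\lambda$-rows in $N$ of cofinality at least $\mu$, we can choose a tail of each row so that any prolongation by words in the blocks of these tails can be enlarged, by inserting further blocks into the words, to a prolongation in $K$.
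\end{enumerate}
\end{definition}

Any larger $\mu$ works as well. The point is that $\mu$ does not depend on $\nu$. The bound $\nu$ serves only to make the colorings sets, which will matter in section \ref{S.truth}.

\section{Quantifiers preserve tameness}

We identify a formula $\psi(x)$ with the class of structures $(N,a)$ satisfying it, where the entries of $a$ are named by unary predicates. The formula is \emph{hereditary} if it passes to every substructure containing its parameters. We shall evaluate $\possible\varphi$ in arbitrary structures, still with the meaning that $\varphi$ holds in some extension satisfying $T$. Thus $\possible\varphi$ is always hereditary.

\begin{lemma}\label{L.quantifiers}
Let $\Phi$ be a finite set of tame hereditary formulas and let $k$ be finite. Call a prenex formula a \emph{$k$-formula} if it has at most $k$ strings of like quantifiers and its matrix is a Boolean combination of members of $\Phi$ and atomic formulas, possibly from a larger language. Then the class $K$ of models of any set of $k$-sentences is tame.
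\end{lemma}

\begin{proof}
Fix $\lambda$ and $\nu$. None of the small cardinals below will depend on $\nu$. A \emph{marked} piece has finitely many variables assigned to its points. We record the marks by unary predicates, absorbing these symbols into the language of $\lambda$-pieces. Combine the age and the colorings for the members of $\Phi$ into a single coloring, to which the word ``color'' will refer throughout this proof. Let $\mu_0$ be a small regular cardinal that exceeds the number of colors and witnesses the tameness of each member of $\Phi$.

\smallskip
\emph{Substitution.} Write $P\approx P'$ if the second player wins the following game of $k$ rounds. In each round the first player marks finitely many points in one piece, and the second marks points in the other with the same variables. The second player wins if the resulting marked pieces have the same color, and still do when any set of variables is erased from both. Each round costs one exponential, so there is a small number of $\approx$-classes.

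Suppose that $N'$ results from $N$ by substituting $\approx$-equivalent pieces. Play the $k$-round Ehrenfeucht-Fra\"iss\'e game with finite tuples by following these strategies inside the pieces and copying moves outside. The final tuples have the same type, and by (S) they agree on $\Phi$. So $N$ and $N'$ satisfy the same $k$-sentences, and the $\approx$-classes witness (S) for $K$.

\smallskip
\emph{A consequence of heredity.} We shall use the following for each $\psi\in\Phi$.
\begin{enumerate}
\item[$(\dagger)$] Suppose that $\psi(a)$ holds and that a system of $\lambda$-rows of cofinality at least $\mu_0$ omits $a$. Then $\psi(a)$ remains true when each row is prolonged by a sum of pieces whose colors occur cofinally among its blocks.
\end{enumerate}
To see this, first use blocks of the required colors from the tails given by (P). By heredity no further blocks are needed. Then substitute the intended pieces, using (S).

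\smallskip
\emph{One row.} Let $W$ be a $\lambda$-row of cofinality greater than $\mu_0$. Pass to a tail in which the color of every block occurs cofinally. Divide it into consecutive intervals, called \emph{segments}, each having cofinality $\mu_0$ and having all these colors cofinally. Each segment is itself a row.

The \emph{pattern} of a sum of copies of segments is its index order, with each point labeled by the $\approx$-class of its segment. Two patterns are \emph{similar} if for every finite $m$, the second player wins the Ehrenfeucht-Fra\"iss\'e game on them with $k+1$ rounds of $m$ points each. Similarity respects sums and has a small number of classes.

We claim that if a tail $Y$ of $W$ sits in a structure $N_0$, and $S,S'$ are sums of segments with similar patterns, then substituting $S$ and $S'$ for $Y$ gives structures satisfying the same $k$-formulas with parameters outside $Y$. Play $k$ rounds by combining a strategy on the patterns with strategies on the paired segments, copying moves outside. The final tuples have the same type. The marked segments divide the rest of each sum into finitely many gaps, and because one round remains on the patterns, corresponding gaps are both empty or both nonempty.

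Suppose that $\psi\in\Phi$ holds on the side of $S$. Choose a segment in each nonempty gap. By $(\dagger)$, we preserve $\psi$ when we prolong these segments by the corresponding gaps of $S'$, regarded as sums of blocks. Now delete the old gaps, by heredity, and replace the marked segments with those of $S'$, by (S). This shows that $\psi$ holds on the side of $S'$. The claim follows by symmetry.

Let $\mu>\mu_0$ be a small cardinal exceeding the successor of the number of similarity classes, and assume that $W$ has cofinality at least $\mu$. Let $f(\alpha,\beta)$ be the similarity class of the pattern of the segments with indices in $[\alpha,\beta)$. As in Shelah's additive Ramsey theorem \cite{She75}, $f$ is constant on the pairs from an unbounded set $H$. Namely, call $\alpha$ and $\beta$ equivalent if $f(\alpha,\gamma)=f(\beta,\gamma)$ for some $\gamma$ above both, and hence for all larger $\gamma$. By the cofinality assumption, there are no more equivalence classes than values of $f$, and one of them is unbounded. Thin it so that $f(\alpha,\gamma)=f(\beta,\gamma)$ whenever $\alpha<\beta<\gamma$, and thin it again so that this value is constant.

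Let $e$ be the pattern between two points of $H$, and write $e\cdot I$ for the sum of copies of $e$ along $I$. The pattern of each tail $Y_\alpha$ beginning at $\alpha\in H$ is similar to $e\cdot\omega$. This follows by induction on the number of rounds, since a first move lies in an initial part $[\alpha,\beta)$ with $\beta\in H$ or in some $e\cdot n$, all of which are similar to $e$, and the induction hypothesis applies to the remainders.

For any linear order $J$, the discrete orders $\omega$ and $\omega+(J\times\mathbb Z)$ are elementarily equivalent, where the product is lexicographic. Hence if $S_W$ is a sum of segments with pattern $e\cdot(J\times\mathbb Z)$, then $Y_\alpha$ and $Y_\alpha+S_W$ have similar patterns for every $\alpha\in H$. Moreover, every label occurring in $Y_{\min H}$ occurs in $e$. So any word indexed by $J$ in the blocks of $Y_{\min H}$ can be enlarged to such a sum $S_W$.

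\smallskip
\emph{A system of rows.} Let $N\in K$, and choose these tails $Y_{\min H}$ in a given system. Enlarge the given words to sums $S_W$ as above, and let $N^+$ be the prolongation. For a finite set $F$ of rows, let $N_F$ be the result of prolonging only those rows. Applying the claim to sufficiently late tails $Y_\alpha$ shows that each inclusion $N_F\of N_{F\cup\{W\}}$ is elementary for $k$-formulas. The members of $\Phi$ pass from $N^+$ to $N_F$ by heredity, and from $N_F$ to $N^+$ by $(\dagger)$. We may therefore treat them as atomic in the Tarski-Vaught argument for the directed union $N^+=\bigcup_FN_F$. It follows that $N\of N^+$ is elementary for $k$-formulas, and so $N^+\in K$.
\end{proof}

\section{Possibility preserves tameness}

The long chains of nodes in a monadically NIP structure provide a supply of rows. Fix nodes for $N$ as in theorem \ref{T.tree}. A \emph{branch} is a nonempty chain of nodes that is closed under passing to larger nodes and has no smallest member. Cofinality always refers to the direction of decreasing nodes. Let $\lambda_0=2^{2^\kappa}$.

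\begin{lemma}\label{L.branch}
For each branch $q$ of cofinality greater than $\lambda_0$, there are a continuous decreasing sequence of nodes $U_\alpha$, cofinal in $q$, and a $\lambda_0$-row $W_q$ with blocks $U_\alpha\setminus U_{\alpha+1}$, such that:
\begin{enumerate}
\item $N\setminus U_0$ is a base for every $U_\alpha$ and for $\bigcap q$.
\item Tuples from one block with the same type over the complement of that block have the same $W_q$-type.
\end{enumerate}
These properties pass to tails, and the rows $W_q$ form a system.
\end{lemma}

\begin{proof}
Begin with any continuous, strictly decreasing cofinal sequence of regular length. If $\alpha$ has cofinality $\kappa^+$, then $N\setminus U_\beta$ is a base for $U_\alpha$ for some $\beta<\alpha$. By Fodor's lemma, one $\beta$ works for unboundedly many $\alpha$, and by lemma \ref{L.base}(3) these $\alpha$ form a closed set. Thinning the sequence gives (1).

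A base for $U_0$ is now a base for every $U_\alpha$. Together with a base for $N\setminus\bigcap q$, it gives a set $Z$ of size at most $\kappa$ that is a base for every tail $U_\alpha\setminus\bigcap q$. Discard an initial part, so that each type over $Z$ realized in $W=U_0\setminus\bigcap q$ is realized in every tail. For such a type $r$ and for $a$ from $W$, let $a\cdot r$ be the type of $ab$ over $Z$, where $b>a$ realizes $r$. This does not depend on $b$, because $Z$ is a base for the tails.

Give $W$ one relation for each of the at most $\lambda_0$ functions $r\mapsto a\cdot r$, holding of the tuples $a$ with that function. The function of $a$ determines the type of $a$ over $Z$, as well as the functions of all tuples formed from its entries. So $W$ sits in $N$, and $W$-types correspond to these functions. Property (2) follows. For $a<b$ we have $(ab)\cdot r=a\cdot(b\cdot r)$, which is the first requirement on a row. Discarding a further initial part secures the second.

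Finally, if neither of two branches includes the other, then they contain disjoint nodes. If $q\subsetneq q'$, then some node of $q'$ lies inside $\bigcap q$. In both cases the rows have disjoint tails.
\end{proof}

The next lemma says that by prolonging these rows we can make a fresh copy of any subset of $N$, apart from a small set of points that stay where they are. We need this also for the limit of a decreasing sequence of subsets, and for many subsets at once.

\begin{keylemma}\label{L.key}
Let $K$ be a tame class of monadically NIP structures. For every small $\lambda$ there is a small $\rho>\lambda$ such that the following holds whenever $\nu\geq\beth_\omega$ and $N\in K$ has size at most $\nu$.

Let a \emph{request} consist of a set $Z\of N$ of size at most $\lambda$ and a weakly decreasing sequence $\langle A_\beta\mid\beta<\delta\rangle$ of subsets of $N$, with $\operatorname{cf}\delta>\rho$. We can assign an ordinal $\gamma<\delta$ to each request so that, for any linearly ordered family of at most $\nu$ requests, with repetitions allowed, there are an extension $N'\in K$ of size at most $\nu$, pairwise disjoint sets $Q_i\of N'\setminus N$ of rank at most $2^\rho$, and maps $f_i:A^i_{\gamma_i}\to N'$ with these properties.
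\begin{enumerate}
\item The map $f_i$ fixes at most $\rho$ points and sends all others into $Q_i$.
\item Let $i_1<\dots<i_n$, let $a_l$ be from the domain of $f_{i_l}$, and let $b$ be from $N$. We can successively choose tuples $a_l^*$ from $A^{i_l}_{\beta_l}$, with $a^*_l\equiv_{Z^{i_l}}a_l$, so that
$$f_{i_1}(a_1)\cdots f_{i_n}(a_n)\,b\quad\text{and}\quad a_1^*\cdots a_n^*\,b$$
have the same type. Each $\beta_l<\delta^{i_l}$ may be prescribed freely after the earlier tuples have been chosen.
\end{enumerate}
\end{keylemma}

\begin{proof}
Let $\mu$ be a small regular cardinal above $\lambda$ and $2^{\lambda_0}$ that witnesses the tameness of $K$ for $\lambda_0$, and let $\rho=2^\mu$. Given $\nu$ and $N$, fix the coloring from (S), with ordinals below $\mu$ as colors. Fix nodes for $N$ and the rows $W_q$ for all branches of cofinality at least $\mu$, and replace these rows with the tails given by (P).

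\smallskip
\emph{Dividing a request.} Consider one request. Take $\E\prec H_\chi$ of size $\rho$, closed under $\mu$-sequences and containing the request and the objects just fixed. Let $\gamma=\sup(\E\cap\delta)$. The map $f$ will fix the points of $A_\gamma\cap\E$. By elementarity, these belong to every $A_\beta$.

For $x\in A_\gamma\setminus\E$, let $p(x)$ be the chain of nodes in $\E$ that contain $x$. It has cofinality greater than $\mu$. Otherwise its intersection would be a node in $\E$, and so the smallest member of $p(x)$. That node is not $\{x\}$, so it is a union of at most $\kappa$ smaller nodes belonging to $\E$, one of which contains $x$, a contradiction.

For each chain $p$ that arises, let $A(p)$ be the set of those $x$ with $p(x)=p$. There are at most $2^\rho$ such chains. We shall find a branch $q$ of cofinality at least $\mu$ with $q\cap\E=p$, a piece $X_p$ whose age is included in that of $W_q$, a map $f:A(p)\to X_p$, and a decreasing family of supersets of $A(p)$, called its \emph{neighborhoods}, such that:
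\begin{enumerate}
\item[$(*)$] For every $a$ from $A(p)$, every neighborhood $Y$ and every $\beta<\delta$, each tail of $W_q$ contains a tuple $a^*$ from $Y\cap A_\beta$ such that $a^*\equiv_{N\setminus Y}a$ and the $W_q$-type of $a^*$ is the type of $f(a)$ in $X_p$.
\end{enumerate}

\smallskip
\emph{Case 1: $p$ is included in a chain of nodes belonging to $\E$.} Close that chain under larger nodes. If it has members in $\E\setminus p$, keep only the nodes properly including the largest of these. This gives a chain $q\in\E$ with $q\cap\E=p$. It is a branch of cofinality greater than $\mu$, for otherwise it would have a cofinal subset of size at most $\mu$ inside $p$.

The neighborhoods are the tails of $W_q$ beginning at an index in $\E$. They include $A(p)$, since a point of $A(p)$ in $\bigcap q$ would make that node a member of $p$. Let $X_p$ be a copy of the whole of $W_q$, and let $f$ be the copying map. For $a$ from $A(p)$, the $W_q$-type of $a$ belongs to $\E$. For all $\alpha,\beta\in\E$, this type is realized in $A_\beta$ within the tail beginning at $\alpha$, namely by $a$. By elementarity the same holds for all $\alpha$ and $\beta$. Since tails sit in $N$, we obtain $(*)$.

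\smallskip
\emph{Case 2: $p$ is included in no such chain.} Let $q$ be the closure of $p$ under larger nodes, with its sequence $U_\alpha$. The set $C=\bigcap p$ is a node including $A(p)$. Choose $V\in p$ inside $U_0$ and a base $Z'\in\E$ for $V$ of size at most $\kappa$. The neighborhoods are the nodes $U_\alpha\of V$. By lemma \ref{L.branch}(1), $Z'$ is a base for each of them and for $C$.

Regard any node inside $V$ with base $Z'$ as a piece, with one relation for each quantifier-free formula over $Z'$, using an enumeration of these formulas in $\E$. Call such a node a \emph{$\beta$-twin} if it has the color of $C$, and every type over $Z'$ realized in $A(p)$ is realized in its intersection with $A_\beta$. The color and this set of types belong to $\E$, so the notion is definable there. Since $C$ is a $\gamma$-twin, elementarity shows that every $U\in p$ includes a $\beta$-twin for every $\beta<\delta$.

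We claim that this twin can be taken disjoint from some member of $p$. If this fails for $U$ and some $\beta$, consider the nodes $X$ such that
\begin{enumerate}
\item[(i)] for every $\beta$, there is a $\beta$-twin inside $X\cap U$; and
\item[(ii)] for some $\beta$, every $\beta$-twin inside $U$ meets $X$.
\end{enumerate}
The set of these nodes belongs to $\E$ and includes $p$. Any two of them meet, by (i) for one and (ii) for the other. So they form a chain, contrary to the case assumption.

A twin disjoint from a member of $p$ lies within a single block of $W_q$, by continuity of the sequence $U_\alpha$. By lemma \ref{L.branch}(2), it determines a function $h$ taking the type over $Z'$ of each of its tuples to the $W_q$-type of that tuple. There are fewer than $\mu$ possible functions, and both $p$ and $\delta$ have cofinality greater than $\mu$. Hence one function $h$ arises from such a $\beta$-twin inside $U$ for every $U\in p$ and every $\beta$.

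Fix one twin $C'$ with this function. Let $X_p$ be a copy of the block containing $C'$, with a copy of $C$ put in place of $C'$. That is, for $c$ from $C$ and $y$ from the rest of the block, $cy$ receives the $W_q$-type of $c'y$, where $c'\equiv_{Z'}c$ is from $C'$. Such a $c'$ exists because $C$ and $C'$ have the same age, and its choice does not matter by lemma \ref{L.branch}(2). Let $f$ send $A(p)$ into the copy of $C$. For $(*)$, take a $\beta$-twin with function $h$ lying inside $Y$ and the given tail, and choose $a^*\equiv_{Z'}a$ from its intersection with $A_\beta$.

\smallskip
\emph{Separating the neighborhoods.} In both cases, every node of $p$ includes a neighborhood of $A(p)$, and any fewer than $\mu$ neighborhoods include a common one. Also, every node $X\in\E\setminus p$ is disjoint from some neighborhood. This is clear if $X$ is disjoint from a member of $p$. Otherwise $X$ lies inside every member of $p$. Then we are in case 1, and $X\of\bigcap q$ by elementarity.

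It follows that any finitely many sets $A(p)$ have pairwise disjoint neighborhoods omitting any given set of fewer than $\mu$ points of $N\cap\E$.

\smallskip
\emph{The extension.} Now take the whole family of requests. Each contributes at most one piece $X_p$ to each row, since $q\cap\E=p$. Form the sum of these contributions in the order of the requests, for the moment leaving $C'$ in place of $C$ in case 2. These sums are words, so by (P) we may insert further blocks to obtain a prolongation in $K$. The copies of the twins $C'$ sit in it, by lemma \ref{L.branch}(2), and by (S) we may substitute the pieces $C$ for them. The result $N'\in K$ is a prolongation of $N$ containing all the $X_p$.

In each row, take the smallest interval of summands containing the contribution of request $i$, and let $Q_i$ be the union of these intervals. The type of a tuple from $Q_i$ over the complement depends only on which rows its entries belong to and on the types of its parts in those rows. So $Q_i$ has rank at most $2^\rho$, and (1) holds.

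For (2), choose pairwise disjoint tails of the finitely many rows involved, omitting $b$ and the fixed entries of all the $a_l$. At step $l$, divide $a_l$ into its fixed entries and its parts in the various sets $A(p)$. Choose disjoint neighborhoods of these sets omitting $Z^{i_l}$ and the fixed entries of $a_l$. Replace each part as in $(*)$, within $A^{i_l}_{\beta_l}$ and the chosen tail, and later in its row than all previous choices. Making these replacements one at a time preserves the type over $Z^{i_l}$, so the resulting tuple $a_l^*$ is as required. Altogether we have chosen representatives for $f_{i_1}(a_1)\cdots f_{i_n}(a_n)\,b$ as in the definition of prolongation, and so the types agree.
\end{proof}

\begin{lemma}\label{L.possibility}
Let $K$ be a tame class of monadically NIP structures, and let $\mathcal L$ be a sublanguage. The class $K^{\downarrow}$ of $\mathcal L$-structures that embed into reducts of members of $K$ is tame.
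\end{lemma}

\begin{proof}
Given $\lambda$, let $\rho$ come from the key lemma for $2^\lambda$. Fix $\nu$.

\smallskip
\emph{Substitution.} Choose $\nu'\geq\nu$ so that every member of $K^\downarrow$ of size at most $\nu$ embeds into a member of $K$ of size at most $\nu'$. In the language of $2^\rho$-pieces, reserve a unary predicate and a copy of the language of $\lambda$-pieces. Say that a $2^\rho$-piece $B$ \emph{carries} the $\lambda$-piece $A$ if the reserved predicate, with the reserved relations, is isomorphic to $A$. Color $A$ by its age together with the set of colors of the pieces that carry it, in the coloring for $K$, $2^\rho$ and $\nu'$. The number of colors has a small bound independent of $\nu$.

Suppose that disjoint $\lambda$-pieces $A_i$ sit in $M\of N\in K$, with $|N|\leq\nu'$. For each $i$, form the request consisting of a base for $A_i$ in $M$ of size at most $2^\lambda$ and the constant sequence $A_i$ of length $\rho^+$. Apply the key lemma. Let $f:M\to N'$ agree with $f_i$ on $A_i$ and be the identity elsewhere. This is an $\mathcal L$-embedding, because each $a_l^*$ in property (2) lies in the same piece as $a_l$ and has the same type over the rest of $M$.

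Let $B_i$ consist of $Q_i$ and the fixed points of $f_i$. These sets are pairwise disjoint, have rank at most $2^\rho$ in $N'$, and satisfy $B_i\cap f(M)=f(A_i)$. Make $B_i$ into a piece that sits in $N'$ and carries $A_i$ by way of $f$.

If $A_i'$ has the color of $A_i$, then it is carried by some $B_i'$ with the color of $B_i$. Substituting the $B_i'$ for the $B_i$ gives a member of $K$. A representative in $B_i$ for a tuple from $A_i'$ lies in $f(A_i)$ and has the same type as a tuple of that $\lambda$-piece. So this member of $K$ contains the result of substituting the $A_i'$ for the $A_i$ in $M$. As the substitution is reversible, (S) follows.

\smallskip
\emph{Prolongation.} Let $M\of N\in K$, and consider a system of $\lambda$-rows in $M$ of cofinality greater than $\rho$. We shall use the key lemma twice, with a size bound at least as large as $\nu$, $|N|$ and the number of rows. Types in $M$ and its extensions now mean $\mathcal L$-types.

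Fix a row $W$. For any $b$ from $M$, all realizations of a given $W$-type in tails omitting $b$ have the same type over $b$. For each pair of $W$-types that some $b$ distinguishes in this way, put one such $b$ into a set $Z$, and pass to a tail omitting $Z$. Then $|Z|\leq2^\lambda$, and $Z$ is a base in $M$ for every tail of $W$.

For $a,a'$ from $W$, write $a\sim a'$ if $ac\equiv_Za'c$ for every $c$ from $W$ later than both. The type of $ac$ over $Z$ depends only on the $W$-types of $a$ and $c$. So $\sim$ is an equivalence relation, and it holds between tuples of the same $W$-type.

Our first use of the key lemma provides parameters that determine $\sim$. Make one request for each row, consisting of its set $Z$ and its tails, and obtain $N_1\in K$ and maps $f_W$. By property (2) and the choice of $Z$, the tuple $f_W(c)$ has the same type over any $b$ from $M$ as all sufficiently late realizations of the $W$-type of $c$. Enlarge $Z$ to a set $Z_1$ by adding $f_W(c)$ for one $c$ of each $W$-type. Then $|Z_1|\leq 2^\lambda$, and $a\equiv_{Z_1}a'$ implies $a\sim a'$.

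Now consider in $N_1$ the request consisting of $Z_1$ and the tails of $W$. We claim that the tails beginning at the assigned ordinals $\gamma$ witness (P). Let $M^+$ be a prolongation by words in the blocks of these tails. Make one copy of the request of $W$ for each summand of its word, and order all the requests compatibly with the words. The key lemma gives $N_2\in K$. Define $g:M^+\to N_2$ to be the identity on $M$, and on summand $i$ to be $f_i$ applied to the block of which that summand is a copy.

To see that $g$ is an embedding, take $b$ from $M$ and tuples $x_l$ from summands $i_1<\dots<i_n$, where $x_l$ is a copy of $a_l$. Choose disjoint tails of the rows involved, omitting $b$. At step $l$, pass to a further tail $Y_l$ of the appropriate row, omitting all earlier choices. In $Y_l$ choose $a_l^*$ as in property (2), and also a tuple $a_l^{**}$ with the $W$-type of $a_l$. Then $g(x_1\cdots x_nb)$ has the type of $a_1^*\cdots a_n^*b$, while $x_1\cdots x_nb$ has the type of $a_1^{**}\cdots a_n^{**}b$.

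These types agree, as we see by changing one $a_l^*$ to $a_l^{**}$ at a time. The later tuples in the same row together form a tuple $c$ from $Y_l$, and all the other tuples lie outside $Y_l$. Since $a_l^*\sim a_l\sim a_l^{**}$, we have $a_l^*c\equiv_Za_l^{**}c$, and $Z$ is a base for $Y_l$. Thus $M^+\in K^\downarrow$.
\end{proof}

\section{The upward L\"owenheim-Skolem theorem}

We can now carry out the induction on modal formulas.

\begin{theorem}\label{T.tame}
If $T$ is countable and monadically NIP, then every modal formula is tame.
\end{theorem}

\begin{proof}
Every modal formula is a first-order combination of atomic formulas and finitely many formulas $\possible\varphi$. By lemma \ref{L.quantifiers}, it suffices to treat the latter, which we do by induction on modal depth. Let $T^*$ be the Morleyization of $T$, which has a symbol for each first-order formula and is axiomatized by $\forall\exists$ sentences. Modal operators continue to refer to $\Mod(T)$. By the induction hypothesis and lemma \ref{L.quantifiers}, the class
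$$K=\{(N,a)\mid N\models T^*\text{ and }N\models\varphi(a)\}$$
is tame, and its members are monadically NIP. By lemma \ref{L.possibility}, the class $K^\downarrow$ is tame in the language of $T$ with the names for $a$. The class of $\possible\varphi$ consists of those members of $K^\downarrow$ in which all the names are present, and this condition is preserved by the operations in (S) and (P).
\end{proof}

\begin{theorem}\label{T.upward}
Let $T$ be countable and monadically NIP. For every modal formula $\varphi(x,y)$ there is a finite $n$ such that whenever $M\models T$ and $|\varphi(M,b)|>\beth_n$, there are extensions $N\models T$ of $M$ with $\varphi(N,b)$ arbitrarily large. In particular, a modal sentence with a model of size at least $\beth_\omega$ has arbitrarily large models.
\end{theorem}

\begin{proof}
Let $K$ be the class of structures $(N,b,P)$ with $N\models T^*$ and $P\of\varphi(N,b)$. It is tame by theorem \ref{T.tame} and lemma \ref{L.quantifiers}. Take $\rho$ from the key lemma and choose $n$ with $\beth_n\geq\rho$. Expand $M$ to a member of $K$ with $P=\varphi(M,b)$. For any sufficiently large $\nu$, make $\nu$ copies of the request with $Z=\varnothing$ and constant value $P$. Each $f_i$ moves some point of $P$ into $Q_i$, and by property (2) its image satisfies $P$. So $P$ has size $\nu$ in the extension.
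\end{proof}

The equivalences in the main theorem now follow. Enrichments of a monadically NIP theory are monadically NIP, so theorem \ref{T.upward} gives $(1\to2)$. The remarks before theorem \ref{T.coding} give $(2\to3)$, and that theorem gives $(3\to1)$ and the assertion about the first $\beth$-hyper-fixed point.

\begin{corollary}\label{C.graphs}
Let $T$ be a first-order theory of graphs whose models are closed under subgraphs. If $\Mod(T)$ is nowhere dense, then $T$ has the modal upward L\"owenheim-Skolem property at $\beth_\omega$. Otherwise $T$ interprets modal graph theory and lacks that property even at the first $\beth$-hyper-fixed point.
\end{corollary}

\begin{proof}
Nowhere dense classes are monadically stable, and hence monadically NIP \cite{PZ78,AA14}. Apply theorems \ref{T.upward} and \ref{T.dense}.
\end{proof}

Hamkins and Wo\l oszyn conjectured that modal graph theory can express neither the equinumerosity of neighbor sets nor the actuality operator, which allows a formula to refer back to the original world. For planar graphs, both conjectures are true.

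\begin{corollary}
In a monadically NIP class of graphs $\Mod(T)$ containing every disjoint union of two stars, no modal formula expresses that two vertices have equally many neighbors. In the class of graphs whose finite subgraphs are planar, the actuality operator cannot be eliminated.
\end{corollary}

\begin{proof}
The leaves of one star form a piece with empty relations. For any given formula and sufficiently large $\nu$, two such pieces of different infinite sizes receive the same color. Substituting one for the other turns two stars of equal size into two of unequal size, without changing the truth of the formula at their centers. With actuality, the equal case is distinguished among the planar graphs by saying that possibly, having a common neighbor is a bijection between the actual leaves of the two stars.
\end{proof}

\begin{question}
If a universal theory in a finite relational language has the independence property, does it interpret modal graph theory without enrichment, perhaps with parameters?
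\end{question}

\section{Definability of modal truth}\label{S.truth}

The recursive definition of modal truth quantifies at each modal operator over a proper class of extensions, and so \ZFC\ offers no general guarantee of a satisfaction relation. For monadically NIP theories we can bound these quantifiers. Write $g(M,\theta)=2^{2^{|M|+\theta}}$.

\begin{lemma}\label{L.witness}
If $K$ is a tame class of monadically NIP structures, then there is a cardinal $\theta$ such that every $M\in K^\downarrow$ embeds into a member of $K$ of size at most $g(M,\theta)$.
\end{lemma}

\begin{proof}
Suppose not, and let $\mu$ witness tameness for $\beth_2$. Recursively choose, for $\alpha<\mu$, cardinals $\theta_\alpha\geq\beth_4$ and structures $M_\alpha\of N_\alpha\in K$, such that $\theta_\alpha\geq|N_\beta|$ for all $\beta<\alpha$ and $M_\alpha$ is a counterexample for $\theta_\alpha$. Apply lemma \ref{L.cells} with a model $\E\supseteq M_\alpha$ of size $2^{|M_\alpha|+\beth_4}$. This partitions $N_\alpha\setminus M_\alpha$ into at most $g(M_\alpha,\theta_\alpha)$ cells, which we regard as $\beth_2$-pieces.

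Take a coloring for some $\nu$ above the sizes of all the $N_\alpha$. Since there are fewer than $\mu$ colors, at some stage $\alpha$ every cell has the color of a cell from an earlier stage. Substituting those earlier cells gives a member of $K$ that extends $M_\alpha$ and has size at most $g(M_\alpha,\theta_\alpha)$, a contradiction.
\end{proof}

\begin{theorem}\label{T.truth}
There is a single formula of set theory which, provably in \ZFC, defines from any countable monadically NIP theory $T$ a satisfaction relation for the full modal language of $\Mod(T)$.
\end{theorem}

\begin{proof}
For an infinite cardinal $\theta$, define $\models_\theta$ by the usual clauses, except that $\possible$ at $M$ ranges only over extensions of size at most $g(M,\theta)$. Evaluation at $M$ involves only structures of size below $\beth_\omega(|M|+\theta)$, and up to isomorphism these form a set. So $\models_\theta$ is definable uniformly from $T$ and $\theta$.

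Call $\theta$ \emph{adequate} for $\varphi$ if for every subformula $\possible\psi$ of $\varphi$, we have $M\models_\theta\possible\psi(a)$ whenever some extension $N\models T$ of $M$, of any size, has $N\models_\theta\psi(a)$. By induction on subformulas, any larger cardinal is then also adequate and gives these subformulas the same truth values.

We prove within \ZFC, by induction on $\varphi$, that some $\theta$ is adequate for $\varphi$ and makes all its subformulas $\possible\psi$ tame and hereditary under $\models_\theta$. This is a first-order assertion of set theory, since the classes are uniformly defined and the colorings are sets. Only the step from $\varphi$ to $\possible\varphi$ needs attention. Take $\theta$ as given for $\varphi$, and use $\models_\theta$ to form the class $K$ in the proof of theorem \ref{T.tame}. It is tame by lemma \ref{L.quantifiers}. By lemma \ref{L.witness}, we may increase $\theta$ so that it is adequate for $\possible\varphi$. That formula is then hereditary, and it is tame by lemma \ref{L.possibility}, as before.

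By replacement, some $\theta$ is adequate for every formula. For the least such $\theta$, the relation $\models_\theta$ obeys the unrestricted recursive clauses for modal truth.
\end{proof}

This completes the proof of the main theorem.

\begin{corollary}
If $T$ is a computably axiomatized monadically NIP theory, then its modal theory does not interpret set-theoretic truth. That is, there is no computable translation $\sigma\mapsto\sigma^*$ such that each set-theoretic sentence $\sigma$ is true exactly when the modal sentence $\sigma^*$ holds throughout $\Mod(T)$.
\end{corollary}

\begin{proof}
Together with theorem \ref{T.truth}, such a translation would define set-theoretic truth without parameters, contrary to Tarski's theorem.
\end{proof}

The proof of lemma \ref{L.witness} gives no estimate for $\theta$, and we leave open the downward counterpart of theorem \ref{T.upward}.

\begin{question}
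If $T$ is countable and monadically NIP, does every modal sentence satisfiable in $\Mod(T)$ have a model of size less than $\beth_\omega$?
\end{question}

\end{document}
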